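\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\title{Strategy-proof choice among outcomes in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group with linear valuations must select one public outcome from a closed
set in which no outcome is a mixture of the others. We classify the
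strategy-proof rules for this problem, up to tie-breaking, in every finite
dimension and for every finite population. Each rule is the sum of one
unilateral choice per participant and of binary votes on linearly
independent vectors. Neither unanimity nor strict convexity is assumed. For
compact outcome sets, the classification gives a necessary and sufficient
geometric condition for unanimity to force dictatorship. The theorem of Chen
and Wang on strictly convex frontiers is a special case. On a sphere we
describe the rules explicitly. A range covering half of the surface forces
dictatorship, and no smaller fraction does. When interior outcomes are
available, the decomposition fails even if integrals of votes are allowed.
The proof pairs the menus offered at opposite reports, turns a two-person
rule into a product on preferred points, and bounds the chains of the
associated order by the dimension.
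\end{abstract}

\section{Introduction}\label{sec:intro}

A group that has to take one public action can try to split the decision.
One member controls one aspect of it, another member controls a second, and
the remaining yes-or-no questions are put to a vote. If valuations are linear
and the parts are added up, nobody gains by misreporting. The difficulty is
feasibility, because the sum of separately chosen parts must be an available
action. This paper shows that when no available action is a mixture of
others, splitting the decision is the only truthful way to share it.

Our starting point is the theorem of \citet{cw2026a}. They consider linear
valuations on the boundary of a strictly convex body of dimension at least
two, and prove that a strategy-proof rule that respects unanimous reports is
a dictatorship. Their two hypotheses work together. Unanimity makes the range
the whole boundary, and strict convexity then leaves only two kinds of menu.
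Without unanimity the range can be any closed part of the boundary, and its
convex hull can have flat faces. Flat faces also arise whenever there are
finitely many outcomes.

We remove both hypotheses. The outcome set is any closed set in convex
position, such as a strictly convex frontier, a closed part of one, or the
vertex set of a polytope. The rule is only required to be individually
strategy-proof. We prove that each participant then chooses from a fixed set
of her own, that the group votes on at most as many binary issues as there
are dimensions, and that the outcome is the sum of these decisions. The
formula holds at every profile. Conversely, every feasible arrangement of
this kind is implemented by a strategy-proof rule.

The classification determines exactly which compact sets in convex position
admit a unanimous strategy-proof rule other than a dictatorship. There are
two ways to escape. The set may be a sum of two smaller sets, which two
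participants can control separately. Or one participant may choose from a
subset of the outcomes, with a single further step that a second participant
can veto. A full strictly convex frontier allows neither, which recovers the
earlier theorem. Parts of a frontier can allow both. On the sphere, unanimity
can be replaced by the requirement that the range cover half of the surface,
and this fraction is sharp.

It is natural to hope that the same description holds for arbitrary outcome
sets, once a continuum of votes is permitted. We show that it does not. On
the solid three-dimensional ball there is a continuous, unanimous,
strategy-proof rule that is not a combination of unilateral choices and
votes.

The proof begins with two identities that hold for every strategy-proof
two-person rule. The first says that the two participants' menus at opposite
reports add up to a translate of the convex hull of the range. The second
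says that the effect of exchanging the two reports is additively separable.
Convex position then turns the rule into a continuous product on the extreme
points. This product defines an order, and the steps of any chain in the
order can be taken in all combinations. They must therefore be linearly
independent. It follows that a menu has only finitely many shapes, and that
these shapes differ by segments. The segments are the issues put to a vote.

\subsection{Related literature}\label{sec:literature}

\citet{cw2026a} is the nearest predecessor. It strengthens the spherical
results of \citet{cps2016}; the circle was treated by \citet{sv2002}. Chen
and Wang prove that two-person rules are piecewise additive on planes, and
that convexified menus are Minkowski summands of a strictly convex feasible
body. We take from them both the planar reduction and the use of summands.
Our Lemma~\ref{lem:complement} dispenses with strict convexity and identifies
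the complementary summand, so that their transport argument is not needed.
The sequel \citet{cw2026b} studies lotteries on a sphere under risk aversion.
It uses integrals of directional votes and decompositions under reversal of
reports. Our example on the ball is an integral of this type with weights of
both signs.

Several finite outcome sets in convex position are classical. The vertices of
a simplex give the setting of \citet{gibbard1973} and
\citet{satterthwaite1975}. The vertices of a cube give voting by committees
with additive preferences \citep{bsz1991}. \citet{bmn2005} allow arbitrary
subsets of these vertices, and \citet{st2008} and \citet{rs2012} study
subsets of general finite products. In those papers the range is a Cartesian
product, and each factor is decided by a dictator or by a binary vote.
Theorem~\ref{thm:main} extends this picture from coordinate structures to
arbitrary closed sets in convex position. The extension has two new features.
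Different participants' sets need not lie in independent subspaces, and some
combinations of the separate decisions may be infeasible.

\citet{gibbard1977} shows that every strategy-proof ordinal lottery rule is a
mixture of unilateral and two-outcome rules. \citet{farace2026} obtains a
representation of this kind on finite domains of rankings that contain
shortest paths of adjacent swaps. The final normalization in our proof
parallels theirs. In our model, however, there need be no adjacent rankings,
and the finiteness of the set of issues is the main thing to prove.
\citet{bbs1998} study mixtures and integrals of unilateral and two-outcome
rules with cardinal reports, and \citet{frm2013} point to the lack of a
cardinal counterpart of Gibbard's theorem. Proposition~\ref{prop:ball} shows
that the direct counterpart is false.

We also use three familiar ideas: the menus of \citet{bp1990}, the
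budget-balance restriction in dominant-strategy bilateral trade
\citep{hr1987}, and the ultrafilter argument for Arrow's theorem
\citep{ks1972}.

\section{Model and results}\label{sec:model}

The participants form a finite nonempty set $N=\{1,\ldots,n\}$. The outcomes
form a nonempty closed set $X\subset\R^d$, where $2\le d<\infty$. We assume
that $X$ is in \emph{convex position}: no $x\in X$ belongs to
$\conv(X\setminus\{x\})$. The set may be finite, disconnected, unbounded or
contained in a hyperplane. A participant of type $p\in S^{d-1}$ has utility
$p\cdot x$, and no payments are made.

For a nonempty compact convex set $C$, write $h_C(p)=\max_{x\in C}p\cdot x$
and let $E_C(p)$ be the set of maximizers. If there is only one, we call it
$x_C(p)$. Sums of sets are Minkowski sums.

\begin{definition}
A rule $F:(S^{d-1})^n\to X$ is \emph{strategy-proof}, or IC, if
\[
 p_i\cdot F(p_i,p_{-i})\ge p_i\cdot F(r_i,p_{-i})
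 \qquad\text{for all }i,\ p_i,\ r_i,\ p_{-i}.
\]
For compact $X$, the rule is \emph{unanimous} if $F(p,\ldots,p)$ maximizes
$p\cdot x$ on $X$ for every type $p$. It is a \emph{dictatorship} if there is
one $i$ such that the outcome maximizes $p_i\cdot x$ on $X$ at every profile.
\end{definition}

A \emph{committee} is a nondecreasing map $v:2^N\to\{0,1\}$ with
$v(\varnothing)=0$ and $v(N)=1$. A coalition $S$ \emph{wins} if $v(S)=1$.

\begin{definition}
An \emph{issue system} consists of nonempty compact convex sets
$K_1,\ldots,K_n$, nonzero vectors $u_1,\ldots,u_m$ with $m\ge0$, and
committees $v_1,\ldots,v_m$. A rule \emph{follows} the system if at every
profile
\begin{equation}\label{eq:system}
 F(p)=\sum_{i=1}^n x_i+\sum_{j=1}^m\varepsilon_ju_j
\end{equation}
for some $x_i\in E_{K_i}(p_i)$ and $\varepsilon_j\in\{0,1\}$ with
\[
 v_j(\{i:p_i\cdot u_j>0\})\le\varepsilon_j\le v_j(\{i:p_i\cdot u_j\ge0\}).
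\]
A profile is \emph{tie-free} if every $E_{K_i}(p_i)$ is a singleton and every
$p_i\cdot u_j$ is nonzero. The system is \emph{feasible} if the right side of
\eqref{eq:system} lies in $X$ at all tie-free profiles. It is \emph{reduced}
if the $u_j$ are linearly independent and no one-person coalition wins in any
$v_j$.
\end{definition}

Almost every profile is tie-free, and at such a profile the system determines
the outcome. A reduced system has at most $d$ issues.

\begin{theorem}[Strategy-proof choice in convex position]\label{thm:main}
Let $X\subset\R^d$ be closed and in convex position. Every IC rule with
values in $X$ follows a feasible reduced issue system. Conversely, every
feasible issue system is followed by an IC rule with values in $X$.
\end{theorem}

The rule is not assumed to be unanimous, onto, continuous or measurable. The
theorem leaves only the resolution of ties unspecified. Not every resolution
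is IC, since one participant's tie could be broken against another's report,
but a fixed lexicographic resolution always is.

\begin{theorem}[Dictatorial outcome sets]\label{thm:dictator}
Let $X$ be compact and in convex position, and let $n\ge2$. There is a
unanimous IC rule that is not a dictatorship if and only if at least one of
the following holds:
\begin{enumerate}
\item[(a)] $X=X'+X''$ for compact sets $X',X''$ with at least two points
each;
\item[(b)] $\conv X=\conv X'+[0,u]$ for a compact set $X'\subset X$ and a
vector $u\ne0$.
\end{enumerate}
\end{theorem}

The sum in (a) need not be a Cartesian product. For example,
\[
 \{(s,t,s^2+t^2):|s|,|t|\le1\}
 =\{(s,0,s^2):|s|\le1\}+\{(0,t,t^2):|t|\le1\}.
\]
One participant can choose $s$ and another $t$, although both choices move
the third coordinate.

For (b), fix $0<t<1$ and let participant~1 choose her best point in the cap
$\{x\in S^{d-1}:x_d\le-t\}$. If the reports of participants~1 and~2 both have
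positive last coordinate, the chosen point lies on the rim of the cap, and we
replace it by its mirror image in the equator. This \emph{cap rule} has the
single issue $u=(0,\ldots,0,2t)$. Adding $u$ to a point off the rim would
leave the sphere, but participant~1 never asks for that combination.

\begin{corollary}\label{cor:connected}
Let $X$ be compact, connected and in convex position, and let $n\ge2$. Every
unanimous IC rule is a dictatorship if and only if (a) fails. In particular,
this is so when $X$ is the boundary of a full-dimensional strictly convex
body.
\end{corollary}

The last sentence is Theorem~1 of \citet{cw2026a}. On the sphere, where
linear valuations rank outcomes by distance from an ideal point, feasibility
can be made explicit.

\begin{corollary}\label{cor:sphere}
Let $X=S^{d-1}$. A reduced issue system, with $K^\circ=K_1+\cdots+K_n$, is
feasible if and only if
\begin{enumerate}
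\item[(S1)] $\ext K_1+\cdots+\ext K_n\subset S^{d-1}$, and the $u_j$ are
pairwise orthogonal;
\item[(S2)] $u_j\cdot x_{K^\circ}(p)=-\|u_j\|^2/2$ whenever $p\cdot u_j>0$
and $E_{K^\circ}(p)$ is a singleton;
\item[(S3)] $v_j(N\setminus\{i\})=0$ whenever $u_j\cdot x$ is not constant on
$K_i$.
\end{enumerate}
If the closure of the range of an IC rule has at least half of the surface
measure, then the rule is a dictatorship on that closure. For $n\ge2$, one
half cannot be replaced by a smaller number.
\end{corollary}

Thus adopting an issue on the sphere reflects the outcome in a hyperplane,
and a participant whose own choice affects the distance to that hyperplane
has a veto.

Outside convex position, infinitely many votes can be added. Call a rule a
\emph{mixture} if at almost every profile it equals
\begin{equation}\label{eq:mixture}
 \sum_i x_{K_i}(p_i)+\int_{S^{d-1}}v_u(\{i:p_i\cdot u>0\})\,u\,d\mu(u).
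\end{equation}
Here the $K_i$ are compact and convex, $\mu$ is a finite positive measure,
and the maps $v_u:2^N\to[0,1]$ are nondecreasing and measurable in $u$. Even
this larger class does not contain all IC rules.

\begin{proposition}\label{prop:ball}
For $u\in S^2$, let $\gamma(u)$ be the sum of the cubes of its coordinates.
For all sufficiently large $k$, the two-person rule
\[
 F_k(p,q)=p+q+\int_{S^2}\sgn(p\cdot u)\sgn(q\cdot u)\sin(k\gamma(u))\,u\,du
\]
is a continuous, unanimous IC rule on a solid ball of radius two, and it is
not a mixture.
\end{proposition}

Appendix~\ref{app:consequences} derives Theorem~\ref{thm:dictator} and the
corollaries from Theorem~\ref{thm:main}. Appendix~\ref{app:ball} proves the
proposition.

\section{Proof}\label{sec:proof}

We prove Theorem~\ref{thm:main} here, deferring three lemmas to
Appendices~\ref{app:plane}--\ref{app:product}. Rules are extended to nonzero
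reports by normalization.

Let $F$ be any IC rule with values in $\R^d$. Suppose that all members of a
coalition $S$ have type $p$, and let them change their reports one at a time.
Each change weakly lowers $p\cdot F$, so
\begin{equation}\label{eq:merge}
 p\cdot F\bigl((p)_{i\in S},r_{-S}\bigr)\ge p\cdot F(r)
 \qquad\text{for every profile }r.
\end{equation}
Merging a coalition into one participant therefore preserves IC. Taking $S=N$
shows that the range is bounded, and that its closed convex hull $K$
satisfies $h_K(p)=p\cdot F(p,\ldots,p)$.

Call a direction $p$ \emph{regular} if $E_K(p)$ and $E_K(-p)$ are singletons,
and call $x(p)=x_K(p)$ its \emph{peak}. Almost every direction is regular. A
profile is regular if all of its reports are. We use the following standard
facts about compact convex sets \citep[Chapter~1]{schneider2014}.
\begin{enumerate}
\item[(G1)] If $K=C+D$, then $E_K(p)=E_C(p)+E_D(p)$. Hence a regular $p$ is
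also regular for the summand $C$. The function $h_C$ has gradient $x_C(p)$ at
$p$, and points of $C$ that nearly maximize $p$ are close to $x_C(p)$.
\item[(G2)] An extreme point of a sum has a unique decomposition, and its
components are extreme. By compactness, if points of the sum converge to an
extreme point, then their components converge.
\item[(G3)] Every extreme point of $K$ is a limit of exposed points, by
Straszewicz's theorem, and hence a limit of peaks of regular directions.
\end{enumerate}

\subsection{Menus at opposite reports}

The first two lemmas do not use convex position. For $n=2$, let
\[
 A_q=\overline{\conv}\{F(p,q):p\ne0\},\qquad
 B_p=\overline{\conv}\{F(p,q):q\ne0\}
\]
be the two convexified menus. By IC, $F(p,q)$ belongs to $E_{A_q}(p)$ and to
$E_{B_p}(q)$.

\begin{lemma}\label{lem:complement}
For every two-person IC rule and every regular $q$,
\[
 A_q+B_{-q}=K+F(-q,q).
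\]
\end{lemma}

To compare the support functions at $p$, one needs only the reports $p$, $q$
and $-q$. These lie in a plane, so the whole proof is two-dimensional. It is
given in Appendix~\ref{app:plane}.

\begin{lemma}\label{lem:cycle}
Let $F$ be a two-person IC rule.
\begin{enumerate}
\item[(i)] For all reports $q,r$, the Fourier transforms of the tempered
distributions $h_{A_q}-h_{A_r}$ and $h_{B_q}-h_{B_r}$ vanish on
$\{\xi:(q\cdot\xi)(r\cdot\xi)>0\}$.
\item[(ii)] For all regular $p,q,r$,
\[
 F(p,q)+F(q,r)+F(r,p)=F(q,p)+F(r,q)+F(p,r).
\]
\end{enumerate}
\end{lemma}

Informally, part (i) says that a participant can alter the other's options
along a vector $\xi$ only by changing her opinion of $\xi$.
Appendix~\ref{app:cycle} proves this, and combines it with
Lemma~\ref{lem:complement} to obtain part (ii).

\subsection{The rule on peaks}

From now on $F$ takes values in $X$. The closure $Z$ of its range is compact
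and in convex position. Thus $K=\conv Z$ and $Z=\ext K$.

\begin{lemma}\label{lem:peaks}
There is a continuous map $f:Z^n\to Z$ such that
$F(p)=f(x(p_1),\ldots,x(p_n))$ at regular profiles. It satisfies
$f(z,\ldots,z)=z$ and
\begin{equation}\label{eq:exchange}
 z_i'+f(z_i,z_{-i})-f(z_i',z_{-i})\in K
\end{equation}
for every $i$ and all arguments in $Z$.
\end{lemma}

\begin{proof}
Fix a regular report of one participant and merge all the others. By
\eqref{eq:merge}, the convexified menu of the merged participant is the
closed convex hull of the range of the remaining $(n-1)$-person rule. By
Lemma~\ref{lem:complement}, this hull is a summand of $K$. Iterating with
(G1), we find that the convexified menu $C$ of participant $i$ at regular
$p_{-i}$ satisfies $K=C+D$ for some compact convex $D$. For regular
$p_i,p_i'$ we have $F(p_i,p_{-i})\in C$ and $x(p_i')-F(p_i',p_{-i})\in D$,
and likewise with the two reports exchanged. So
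$w=F(p_i,p_{-i})-F(p_i',p_{-i})$ satisfies
\[
 x(p_i')+w\in K,\qquad x(p_i)-w\in K.
\]
These inclusions force $w\to0$ uniformly as $\|x(p_i)-x(p_i')\|\to0$.
Otherwise compactness would give $z\in Z$ and $w\ne0$ with $z\pm w\in K$,
although $z$ is extreme. On regular profiles, $F$ is therefore a uniformly
continuous function of the peaks. It extends to $Z^n$ by (G3), and the stated
properties pass to the limit.
\end{proof}

\subsection{Two participants}

Let $n=2$ and put $A(y)=\conv f(Z,y)$ for $y\in Z$. By \eqref{eq:exchange},
$f(x(p),y)$ maximizes $p$ on $A(y)$ for regular $p$. In particular
$A(x(q))=A_q$ for regular $q$.

\begin{lemma}\label{lem:local}
Every $y\in Z$ has a neighborhood in $Z$ on which all the sets $A(y')$ are
translates of $A(y)$.
\end{lemma}

This is the central step, proved in Appendix~\ref{app:product}. There we
write $z\le b$ if $f(z,b)=f(b,z)=z$. For a rule that follows a reduced
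system, this means that $z$ is obtained from $b$ by dropping some issues.
Without assuming such a system, we show that every strict chain has at most
$d$ steps. This excludes a continuum of small votes.

For a nonzero vector $u$, let $\chi_u(p)$ be one if $p\cdot u>0$ and zero
otherwise.

\begin{proposition}\label{prop:binary}
For a two-person IC rule with values in $X$, there are maps $\varphi,\psi$,
finitely many pairwise nonparallel vectors $u_k$, and numbers $\gamma_k$ such
that
\[
 F(p,q)=\varphi(p)+\psi(q)+\sum_k\gamma_k\chi_{u_k}(p)\chi_{u_k}(q)\,u_k
\]
at regular profiles. No regular direction is orthogonal to any $u_k$.
\end{proposition}

\begin{proof}
Call $y,y'\in Z$ equivalent if $h_{A(y')}-h_{A(y)}$ is a linear function plus
a finite linear combination of functions $(p\cdot u)_+$. By
Lemma~\ref{lem:local}, the equivalence classes are open in $Z$.

The endpoints of a one-dimensional face $[y,y']$ of $K$ are equivalent.
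Indeed, put $w=f(z,y')-f(z,y)$. By \eqref{eq:exchange}, both $y+w$ and $y'-w$
lie in $K$. Their midpoint lies in the face, so both points do, and $w$ is
parallel to $u=y'-y$. The Lipschitz function $h_{A(y')}-h_{A(y)}$ thus has
gradient parallel to $u$ almost everywhere. It is a positively homogeneous
function of $p\cdot u$ alone, as required.

We claim that the extreme points of every face $G$ of $K$, including $K$
itself, are equivalent. Use induction on $\dim G$, the cases $\dim G\le1$
being settled. Let $p$ be a unit vector parallel to the affine hull of $G$.
By induction, the extreme points of the smaller face $E_G(p)$ lie in one
class. If $p_k\to p$, every limit of points of $Z\cap E_G(p_k)$ lies in
$Z\cap E_G(p)$. As classes are open, the class is locally constant in $p$.
The sphere of such $p$ is connected when $\dim G\ge2$, and every extreme
point of $G$ lies in some $E_G(p)$. This proves the claim.

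By compactness and Lemma~\ref{lem:local}, there are only finitely many sets
$A(y)$ up to translation. Fix a regular $q_0$. For one finite list of
pairwise nonparallel $u_k$ and all regular $q$, we now have
\[
 h_{A_q}(p)-h_{A_{q_0}}(p)=p\cdot\psi(q)+\sum_kc_k(q)(p\cdot u_k)_+ .
\]
Discard the indices with $c_k\equiv0$. The left side is differentiable at
every regular $p$, and the functions $(p\cdot u_k)_+$ are linearly
independent modulo linear functions. Hence no regular $p$ is orthogonal to a
remaining $u_k$.

The Fourier transform of $(p\cdot u_k)_+$ has the whole line $\R u_k$ as its
support. Lemma~\ref{lem:cycle}(i), applied near $\xi=u_k$, therefore gives
$c_k(q)=c_k(r)$ whenever $(q\cdot u_k)(r\cdot u_k)>0$. So $c_k$ is an affine
function of $\chi_{u_k}$. Differentiating in $p$ completes the proof.
\end{proof}

\subsection{Finite populations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
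We first work at regular profiles. Choose a unit vector $u_\ell$ on each line
$\ell$ through the origin, write $\chi_\ell=\chi_{u_\ell}$, and fix a regular
profile $p^0$. As in the proof of Lemma~\ref{lem:peaks}, fixing regular
reports for all but two participants leaves a rule whose hull is a summand of
$K$. Proposition~\ref{prop:binary} thus applies to that rule at all regular
reports. Changing the opponents' reports one at a time, we obtain
\begin{equation}\label{eq:kappa}
 F(p_i,p_{-i})-F(p_i,p^0_{-i})
 =c_i(p_{-i})+\sum_\ell\kappa_{i\ell}(p_{-i})\chi_\ell(p_i)u_\ell,
\end{equation}
with finitely many nonzero terms for each $p_{-i}$. The coefficients are
unique, because the $\chi_\ell$ jump across different hyperplanes. The
proposition also shows that $\kappa_{i\ell}$ depends only on the values
$\chi_\ell(p_k)$, $k\ne i$.

Only finitely many lines occur in total. To see this, draw the reports
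$p_{-i}$ independently and uniformly. If $\kappa_{i\ell}$ is not identically
zero, it is nonzero with probability at least $2^{1-n}$. Given an infinite
sequence of such lines, the reverse Fatou lemma would make infinitely many
coefficients nonzero with positive probability, contrary to
\eqref{eq:kappa}.

Now pass from $p^0$ to $p$ one coordinate at a time and apply
\eqref{eq:kappa} to each step. This gives a finite sum
\begin{equation}\label{eq:linear}
 F(p)=\sum_i\varphi_i(p_i)+\sum_\ell w_\ell(S_\ell(p))\,u_\ell,
 \qquad S_\ell(p)=\{i:p_i\cdot u_\ell>0\},
\end{equation}
with real set functions $w_\ell$. No regular direction is orthogonal to one
of these $u_\ell$. Constants and multiples of $\chi_\ell(p_i)u_\ell$ can be
moved into the $\varphi_i$. We can therefore arrange that
\begin{equation}\label{eq:normalize}
 w_\ell(\varnothing)=0,\qquad
 \min_{S\not\ni i}\bigl[w_\ell(S\cup\{i\})-w_\ell(S)\bigr]=0
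 \quad\text{for all }i,\ell.
\end{equation}
Each $w_\ell$ is then nondecreasing. Discard those that vanish, and rescale
the remaining $u_\ell$ so that $w_\ell(N)=1$.

\emph{The individual sets.} By \eqref{eq:linear}, the function
$r\mapsto r\cdot\varphi_i(r)$ extends to a continuous positively homogeneous
function $g_i$. Up to a linear term, the support function of the menu of $i$
at regular $p_{-i}$ is
\[
 g_i(r)+\sum_\ell c_\ell\,(r\cdot u_\ell)_+ ,
\]
where $c_\ell$ is the marginal contribution of $i$ to $w_\ell$ at $p_{-i}$.
This function is convex, and by \eqref{eq:normalize} any one $c_\ell$ can be
made zero by the choice of $p_{-i}$. Consequently $g_i$ is locally convex,
and hence convex, along every line that crosses the hyperplanes
$u_\ell^\perp$ at distinct points. Such lines are dense, so $g_i$ is convex.
Thus $g_i=h_{K_i}$ for a compact convex set $K_i$. Taking gradients gives
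$\varphi_i=x_{K_i}$ at regular reports.

Evaluating \eqref{eq:linear} at unanimous profiles shows that
\begin{equation}\label{eq:hull}
 K=\sum_iK_i+\sum_\ell[0,u_\ell].
\end{equation}
Every outcome is extreme in $K$, and every coalition occurs as $S_\ell(p)$.
By (G2), each $w_\ell$ takes only the values zero and one. Relabel the pairs
$(u_\ell,w_\ell)$ as $(u_j,v_j)$. Each $v_j$ is a committee. By
\eqref{eq:normalize}, none has a dictator, meaning a participant whose
membership alone decides whether a coalition wins.

\emph{Independence of the issues.} Define the dual committee by
$v^*(S)=1-v(N\setminus S)$. We may \emph{reverse} an issue, replacing
$(u_j,v_j)$ by $(-u_j,v_j^*)$ and translating $K_1$ by $u_j$, without
changing the rule. Suppose that $(u_j)_{j\in J}$ is a minimal dependent
family. Then $|J|\ge3$, and after reversals $\sum_{j\in J}\lambda_ju_j=0$
with all $\lambda_j>0$. By minimality, every sign pattern on $J$ other than
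the two constant ones is the pattern of some regular report.

Suppose that there are coalitions $S_j$, $j\in J$, with $v_j(S_j)=1$ and
empty intersection. We may assume that they cover $N$, by adding any missing
participants to one of them. They are then the sets of supporters at a
regular profile. Its outcome $z$ satisfies $z-u_j\in K$ for all $j\in J$, and
$z$ is a convex combination of these points. This contradicts extremality.
So winning coalitions $S_j$ always have a common member. The same holds for
the dual committees.

Take $S_j=S$, $S_k=N\setminus S$, and $N$ for all other indices. The two
intersection properties give $v_k=v_j^*$ for distinct $j,k\in J$. Since
$|J|\ge3$, these committees all equal one self-dual committee, in which any
three winning coalitions intersect. If $S$ and $S'$ win, then the complement
of $S\cap S'$ cannot win, so $S\cap S'$ wins. The winning coalitions form an
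ultrafilter on the finite set $N$. The committee therefore has a dictator,
which is a contradiction. Hence the $u_j$ are linearly independent.

If $v(\{i\})=1$ and $v^*(\{k\})=1$, monotonicity forces $i=k$ and makes $i$ a
dictator of $v$. We can therefore orient each issue so that no one-person
coalition wins. The system is now reduced.

\emph{All profiles.} Let $\Gamma(p)$ be the compact convex set of sums
\eqref{eq:system} in which each $\varepsilon_j$ may take any real value
between its two bounds. The correspondence $\Gamma$ has a closed graph. We
show $F(p)\in\Gamma(p)$ by induction on the number of irregular reports.

Let $p_i$ be irregular and fix $w\in\R^d$. Choose $w_k\to w$ such that
$r_k=p_i+w_k/k$ is regular. The incentive inequalities for $r_k$ and $p_i$
give
\[
 w_k\cdot\bigl[F(r_k,p_{-i})-F(p)\bigr]\ge0 .
\]
By induction, a limit point $y$ of $F(r_k,p_{-i})$ lies in $\Gamma(p)$, and
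$w\cdot y\ge w\cdot F(p)$. Since $w$ was arbitrary, $F(p)\in\Gamma(p)$. By
\eqref{eq:hull} and (G2), the $\varepsilon_j$ are zero or one. Thus $F$
follows the system, which is feasible because $F$ takes values in $X$.

\emph{The converse.} Given a feasible system, define $K$ by \eqref{eq:hull}.
Let participant $i$ rank points by $p_i\cdot x$ and break ties
lexicographically by their coordinates. Her top point $z^i$ of $K$ is
extreme, and its components are her top points of the summands. Let $x_i$ be
the $K_i$-component of $z^i$. Count her as a supporter of issue $j$ if the
$[0,u_j]$-component of $z^i$ is $u_j$, and apply $v_j$ to the supporters.
Each term of \eqref{eq:system} is then IC, and so is their sum. By (G3) and
(G2), every outcome is a limit of outcomes at regular profiles. These
profiles are tie-free and $X$ is closed, so every outcome lies in $X$.
\end{proof}

\section{Conclusion}

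Among outcomes in convex position, strategy-proofness by itself fixes the
form of a rule. Control is divided into individual choices and at most $d$
binary votes. Dictatorship arises exactly when the geometry of the range
leaves no room for such a division, as it does on a full strictly convex
frontier.

The classification does not cover outcome sets that contain mixtures of their
own points, such as solid bodies or boundaries with flat faces.
Lemmas~\ref{lem:complement} and~\ref{lem:cycle} remain valid there, but
Proposition~\ref{prop:ball} shows that a description of all rules would need
more than individual choices and monotone votes.

\clearpage
\appendix
\begin{center}
{\Large\bfseries Appendices}
\end{center}

\section{Planar incentives}\label{app:plane}

We prove Lemma~\ref{lem:complement}. Fix a regular $q$ and a vector $p$ not
parallel to it. All reports in this appendix lie in the plane $L$ spanned by
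$p$ and $q$, and $g$ denotes the orthogonal projection of $F$ onto $L$. Since
support functions are continuous, it suffices to show that
\begin{equation}\label{eq:goal}
 h_K(p)+p\cdot F(-q,q)=p\cdot F(p,q)+p\cdot F(-q,p).
\end{equation}

\subsection{Rectangles}

Suppose that $[a,a']$ and $[r,r']$ are disjoint closed arcs of directions in
one open half-plane of $L$. We claim that
\begin{equation}\label{eq:rectangle}
 g(a,r)+g(a',r')=g(a,r')+g(a',r).
\end{equation}
Choose a basis $e,e'$ of $L$ such that the directions of the half-plane are
$e+se'$, $s\in\R$. The arcs become disjoint compact intervals. Write
$b(s,t)$ and $c(s,t)$ for the inner products of $F(e+se',e+te')$ with $e$ and
$e'$. Divide the two intervals into $M$ equal parts by points $s_i$ and
$t_j$, and put
\begin{align*}
 \rho_{ij}&=(b+s_ic)(s_{i+1},t_j)-(b+s_ic)(s_i,t_j),\\
 \sigma_{ij}&=(b+t_jc)(s_i,t_{j+1})-(b+t_jc)(s_i,t_j).
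\end{align*}
IC gives
\[
 -(s_{i+1}-s_i)\bigl[c(s_{i+1},t_j)-c(s_i,t_j)\bigr]\le\rho_{ij}\le0 .
\]
Since $c$ is bounded, $\sum_i|\rho_{ij}|=O(1/M)$ uniformly in $j$. Likewise
$\sum_j|\sigma_{ij}|=O(1/M)$ uniformly in $i$. The mixed differences
$\Delta b,\Delta c$ over the cell $(i,j)$ satisfy
\[
 \Delta b+s_i\Delta c=\rho_{i,j+1}-\rho_{ij},\qquad
 \Delta b+t_j\Delta c=\sigma_{i+1,j}-\sigma_{ij}.
\]
The intervals are disjoint, so each of $\Delta b,\Delta c$ is a combination
of the two right sides whose coefficients are smooth functions of
$(s_i,t_j)$. Add over all cells, summing by parts in $j$ for the $\rho$ terms
and in $i$ for the $\sigma$ terms. The boundary terms are $O(1/M)$.
Neighboring coefficients differ by $O(1/M)$, so the other terms total
$M\cdot O(1/M^2)$. The mixed differences over the whole rectangle are
therefore $O(1/M)$ for every $M$. This proves \eqref{eq:rectangle}.

\subsection{Continuity at a regular report}

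Let $I_\eta$ be the arc of directions within a small angle $\eta$ of $q$.
There is a function $\omega$ with $\omega(\eta)\to0$ as $\eta\to0$ such that
\begin{equation}\label{eq:modulus}
 \|g(a,r)-g(a,r')\|\le\omega(\eta)
 \quad\text{if }r,r'\in I_\eta\text{ and }\pm a\notin[r,r'].
\end{equation}
Indeed, by \eqref{eq:rectangle} the difference does not change if $a$ is
replaced by a direction $a^*\in I_{2\eta}$ on the same side of $[r,r']$. Now
$a^*\cdot F(a^*,r)\ge a^*\cdot F(r,r)$ and $r\cdot F(r,r)=h_K(r)$. So
$F(a^*,r)$ nearly maximizes $q$ on $K$, and is close to $x(q)$. The same
holds for $F(a^*,r')$. The estimate is equally valid with the participants
exchanged, and with $-q$ in place of $q$.

\subsection{Opposite reports}

Put $\tau(s,t)=p\cdot F(-q-sp,q+tp)$. By IC, $\tau$ is nonincreasing in $s$
and nondecreasing in $t$. If $-\eta\le s<t\le\eta$, we can move from $(s,t)$
to $(s,\eta)$ and then to $(-\eta,\eta)$, applying \eqref{eq:modulus} to each
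move. Hence $\tau$ has a limit $\tau_+$ at the origin from the region $s<t$.
It similarly has a limit $\tau_-$ from the region $s>t$, and monotonicity
gives $\tau_-\le\tau(0,0)\le\tau_+$. We show that the jump
$J=\tau_+-\tau_-$ is zero.

At the same profile, let $U=(q+sp)\cdot F$ and $V=(q+tp)\cdot F$. By IC, $U$
is concave in $s$ with supergradient $\tau$, and $V$ is convex in $t$ with
subgradient $\tau$. For a function $W$ write
\[
 [W]=W(-\eta,\eta)+W(\eta,-\eta)-W(\eta,\eta)-W(-\eta,-\eta).
\]
Then
\begin{align*}
 [V]&=\int_{-\eta}^{\eta}\bigl(\tau(-\eta,t)-\tau(\eta,t)\bigr)\,dt
     =2\eta J+o(\eta),\\
 [U]&=\int_{-\eta}^{\eta}\bigl(\tau(s,-\eta)-\tau(s,\eta)\bigr)\,ds
     =-2\eta J+o(\eta).
\end{align*}
On the other hand $V-U=(t-s)\tau$, so $[V-U]=2\eta J+o(\eta)$. Thus $4J=2J$,
and $\tau_+=\tau(0,0)$.

Finally, apply \eqref{eq:rectangle} to the arcs $[p-Tq,p]$ and
$[p+\epsilon q,p+Tq]$, and take the inner product with $p$. For each fixed
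$a$, continuity of $h_{B_a}$ gives
$p\cdot F(a,p+\epsilon q)\to p\cdot F(a,p)$ as $\epsilon\downarrow0$. We
obtain
\[
 h_K(p)+\tau(-1/T,1/T)=p\cdot F(p,q+p/T)+p\cdot F(-q+p/T,p).
\]
Letting $T\to\infty$ and using \eqref{eq:modulus} on the right proves
\eqref{eq:goal}.\qed

\section{Exchanging the reports}\label{app:cycle}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
(i) Let $\psi\ne0$ be a Schwartz function whose Fourier transform has compact
support in $\{(q\cdot\xi)(r\cdot\xi)>0\}$. Put $r_k=q+k(r-q)/M$ for
$0\le k\le M$. On that support, $|r_k\cdot\xi|$ is bounded away from zero
uniformly in $k$ and $M$. Division of Fourier transforms therefore gives
Schwartz functions $\psi_k$ with
\[
 -r_k\cdot\nabla\psi_k=\psi,\qquad|\psi_k(p)|\le C(1+\|p\|)^{-d-1},
\]
where $C$ is independent of $k$ and $M$.

The Lipschitz function $\delta_k=h_{A_{r_{k+1}}}-h_{A_{r_k}}$ has gradient
$F(p,r_{k+1})-F(p,r_k)$ almost everywhere. The second participant's
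incentives give $r_k\cdot\nabla\delta_k\le0\le r_{k+1}\cdot\nabla\delta_k$.
Hence
\[
 \sum_{k<M}|r_k\cdot\nabla\delta_k|
 \le\frac1M\sum_{k<M}(r-q)\cdot\nabla\delta_k
 \le\frac{\|r-q\|\operatorname{diam}K}{M}.
\]
Integration by parts yields
\[
 \int(h_{A_r}-h_{A_q})\psi
 =\sum_{k<M}\int(r_k\cdot\nabla\delta_k)\psi_k=O(1/M).
\]
The left side does not depend on $M$, so it is zero. The argument for $B$ is
the same.

(ii) Put $D_q=h_{A_q}-h_{B_q}$. Applying Lemma~\ref{lem:complement} to $q$
and to $-q$ shows that $D_q-D_{-q}$ is linear. By part (i) for the pairs
$(q,r)$ and $(-q,r)$, the Fourier transform of $D_q-D_r$ is supported in
$q^\perp\cup r^\perp$. The gradient of $D_q-D_r$ equals almost everywhere
the function
\[
 H(p)=F(p,q)-F(q,p)-F(p,r)+F(r,p).
\]
This function is bounded and homogeneous of degree zero. It is continuous at
regular directions, because all four menus are summands of $K$.

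A tempered distribution has finite order, and it is annihilated by a smooth
function that vanishes to that order on its support
\citep[Theorem~2.3.3]{hormander1990}. Thus $\partial_q^M\partial_r^MH=0$ for
some $M$. Let $G$ be a mollification of $H$, so that $G$ and all its
derivatives are bounded. Along lines in direction $q$, the function
$\partial_r^MG$ is a bounded polynomial, and hence constant. Then
$\partial_qG$ is a bounded polynomial along lines in direction $r$, so
$\partial_r\partial_qG=0$. Removing the mollification, we get
\[
 H(p)+H(p+sq+tr)=H(p+sq)+H(p+tr)
\]
for almost every $p$ and all integers $s,t$. As $s\to+\infty$, continuity at
$q$ gives $H(p)=H(p+tr)$. As $t\to+\infty$, continuity at $r$ gives
$H(p)=H(r)$. This extends to every regular $p$ by continuity. Since
$H(r)=F(r,q)-F(q,r)$, it is the asserted identity.
\end{proof}

\section{The product on peaks}\label{app:product}

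We prove Lemma~\ref{lem:local}. Write $zy=f(z,y)$ for $z,y\in Z$, and let
$Zy=\{zy:z\in Z\}$ and $yZ=\{yz:z\in Z\}$. The product is continuous and
$yy=y$. We do not assume that it is associative. Every statement below has a
mirror image, obtained by exchanging the participants.

\subsection{Three relations}

For $a\in Z$, let $T_a$ be the convex cone generated by $K-a$. Since $a$ is
extreme, $T_a\cap(-T_a)=\{0\}$. By \eqref{eq:exchange},
\begin{equation}\label{eq:cone}
 zy-ay\in T_a,\qquad(z-zy)-(a-ay)\in T_a\qquad(a,y,z\in Z).
\end{equation}

Call $y^-$ an \emph{antipode} of $y$ if $(y,y^-)$ is a limit of pairs
$(x(q),x(-q))$ with $q$ regular. This relation is closed and symmetric, and
every point has an antipode. Taking maximizers in Lemma~\ref{lem:complement}
and passing to limits gives
\begin{equation}\label{eq:antipode}
 z+y^-y=zy+y^-z,\qquad z+yy^-=yz+zy^-\qquad(z\in Z).
\end{equation}
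Together with \eqref{eq:exchange}, the first identity shows that
\begin{equation}\label{eq:pair}
 \conv(Zy)+\conv(y^-Z)=K+y^-y .
\end{equation}

Fix $z_0\in Z$ and put $\alpha(z)=zz_0-z_0z$. By Lemma~\ref{lem:cycle}(ii)
and continuity,
\begin{equation}\label{eq:alpha}
 zy-yz=\alpha(z)-\alpha(y)\qquad(y,z\in Z).
\end{equation}

\subsection{An order}

If $a=zy$, then $a-ay\in T_a$ by \eqref{eq:cone}, while $ay-a\in T_a$ because
$ay\in K$. Hence $ay=a$, and $Zy=\{a:ay=a\}$. Next,
\begin{equation}\label{eq:ideal}
 a\in Zb\ \Longrightarrow\ Za\subset Zb,\qquad
 a\in bZ\ \Longrightarrow\ aZ\subset bZ.
\end{equation}
For the first implication, let $za=z$ and $ab=a$. The mirror image of
\eqref{eq:cone} gives $zb-z=zb-za\in T_a$. The second relation in
\eqref{eq:cone} gives $z-zb\in T_a$. So $zb=z$.

Define $z\le b$ to mean $z\in bZ\cap Zb$, that is, $bz=zb=z$. By
\eqref{eq:ideal} this is a partial order. By \eqref{eq:alpha}, $z\le b$
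implies $\alpha(z)=\alpha(b)$. Conversely, if $\alpha(z)=\alpha(b)$, then
either one of $z\in bZ$ and $z\in Zb$ implies $z\le b$.

We also need
\begin{equation}\label{eq:alpha-product}
 \alpha(ea)=\alpha(a)\ \text{ if }e,a\in bZ,\qquad
 \alpha(ea)=\alpha(e)\ \text{ if }e,a\in Zb.
\end{equation}
For the first statement, put $g=ea$ and $w=\alpha(a)-\alpha(g)$. Then
$g\in bZ$ and $ga=g$, so \eqref{eq:alpha} gives $w=ag-g$. Hence
$-w=bg-ag\in T_a$. For $z\in bZ$, \eqref{eq:alpha} gives
$z-zb=\alpha(b)-\alpha(z)$. Hence $w=(g-gb)-(a-ab)\in T_a$, and $w=0$. The
second statement is the mirror image. Together they show that $\alpha$ is
constant on every set of the form $bZ\cap Zb'$.

\subsection{Chains are short}

Fix $b\in Z$ and let $Y=\{z:z\le b\}$. We claim that $Y$ has a least element
$o$, and that
\begin{equation}\label{eq:subtract}
 a\le y\le b\quad\Longrightarrow\quad
 y-a+o\in Z\ \text{ and }\ y-a+o\le y .
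\end{equation}

Take $a\in Y$ and an antipode $a^-$, and put $c=aa^-$. Then $c\in aZ\subset
bZ$. The element $c$ is minimal: if $w\le c$, then $w\in aZ\cap Za^-$, and
\eqref{eq:antipode} gives $w+c=2w$. Let $z\in Y$. By
\eqref{eq:alpha-product}, $zc\le c$ and $cz\le z$. Thus $zc=c$, and
\eqref{eq:alpha} gives
\[
 cz=c+\alpha(c)-\alpha(b).
\]
The right side does not depend on $z$. It is therefore the least element $o$
of $Y$, and in particular it does not depend on $a$ or $a^-$.

Now let $a\le y\le b$ and put $e=ya^-$. By \eqref{eq:antipode}, $e=y-a+c$.
Both $e$ and $c$ lie in $bZ\cap Za^-$, so $\alpha(e)=\alpha(c)$. Since
$ye=e$, we get
\[
 ey=e+\alpha(c)-\alpha(b)=y-a+o .
\]
This point lies in $Zy$ and in $eZ\subset yZ$, which proves
\eqref{eq:subtract}.

Let $y_0<y_1<\cdots<y_M$ be a chain in $Y$, with steps $e_k=y_k-y_{k-1}$. If
$s\le y_{k-1}$, two applications of \eqref{eq:subtract} give
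\[
 s+e_k=y_k-(y_{k-1}-s+o)+o\le y_k .
\]
By induction, $s_I=y_0+\sum_{k\in I}e_k$ belongs to $Z$ for every
$I\subset\{1,\ldots,M\}$. Suppose that $\sum_k\lambda_ke_k=0$, and take
$I=\{k:\lambda_k>0\}$. All the vectors $-\lambda_ke_k$ lie in $T_{s_I}$ and
their sum is zero, so each is zero. The steps are thus linearly independent,
and $M\le d$.

It follows that $b$ is an isolated point of $Y$. To see this, note that $Y$
is closed under the product by \eqref{eq:ideal}, and that the product is
commutative on $Y$ by \eqref{eq:alpha}. So $wz\le w$ for $w,z\in Y$. Suppose
that $b$ is not isolated. We show by induction on $M$ that every open
neighborhood $O$ of $b$ contains a strict chain in $Y$ with $M$ steps. Choose
$z\in Y\cap O$ with $z\ne b$. Since $bz=z$, all $w$ in some smaller
neighborhood of $b$ satisfy $wz\in O$ and $wz\ne w$. Take a chain with $M-1$
steps in that neighborhood, let $w$ be its least element, and append $wz$.
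For $M=d+1$ this is a contradiction.

\subsection{Local constancy}

Let $y_k\to y$ in $Z$. It suffices to show that $\conv(Zy_k)$ is a translate
of $\conv(Zy)$ along a subsequence. We may thus assume that antipodes $y_k^-$
converge to an antipode $y^-$ of $y$.

Put $w_k=yy_k$. Then $w_ky\le y$ and $w_ky\to y$, so isolation gives $w_ky=y$
for large $k$. By \eqref{eq:ideal}, $w_kZ=yZ$. For any $z$, the point $w_kz$
therefore has the form $yz'$, and the mirror image of \eqref{eq:cone} gives
$w_kz-yz\in T_z$. The opposite vector lies in $T_z$ for the same reason. So
$w_kz=yz$, and \eqref{eq:alpha} gives
\[
 zw_k-zy=\alpha(y)-\alpha(w_k)\qquad(z\in Z).
\]
Thus $Zw_k$ is a translate of $Zy$. Since $w_k\in Zy_k$, this translate is
contained in $Zy_k$.

By the mirror argument, $y_k^-Z$ contains a translate of $y^-Z$ for large
$k$. By \eqref{eq:pair}, the widths of $\conv(Zy_k)$ and $\conv(y_k^-Z)$ in
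any direction add up to the width of $K$. So do the widths of $\conv(Zy)$ and
$\conv(y^-Z)$. Hence $\conv(Zy_k)$ has the same widths as the translate of
$\conv(Zy)$ that it contains, and the two sets coincide.\qed

\section{Consequences}\label{app:consequences}

Let an IC rule with values in $X$ follow a reduced system. Unanimous profiles
show that \eqref{eq:hull} holds. By (G2), each $z\in Z$ has continuous
components $\pi_i(z)\in K_i$ and $\varepsilon_j(z)u_j$, with
$\varepsilon_j(z)\in\{0,1\}$. The compact set $\pi_i(Z)$ consists of extreme
points of $K_i$ and has convex hull $K_i$, so it equals $\ext K_i$. By
continuity,
\[
 f(z^1,\ldots,z^n)=\sum_i\pi_i(z^i)
   +\sum_jv_j(\{i:\varepsilon_j(z^i)=1\})\,u_j .
\]
Suppose that $\varepsilon_j(z)\ge\varepsilon_j(y)$ for all $j$. Give
participant $i$ the peak $z$ and everyone else the peak $y$. No one-person
coalition wins, so the outcome is $y$ with its $K_i$-component replaced by
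$\pi_i(z)$. Moreover, every pattern $(\varepsilon_j)$ occurs in $Z$, because
the $u_j$ are independent. Starting from a point $y$ with a suitable pattern
and replacing its components one at a time, we obtain
\begin{equation}\label{eq:closure}
 \sum_i\ext K_i\subset Z,\qquad
 z-u_j\in Z\ \text{ whenever }z\in Z\text{ and }\varepsilon_j(z)=1 .
\end{equation}

\subsection{Dictatorial outcome sets}

\begin{proof}[Proof of Theorem~\ref{thm:dictator}]
Let $F$ be unanimous, IC and not a dictatorship. Then $K=\conv X$, so $Z=X$.
Take a reduced system from Theorem~\ref{thm:main}. If $m=0$, then
$X=\sum_i\ext K_i$ by \eqref{eq:closure}. At least two of the $K_i$ are not
singletons, since otherwise there would be a dictator. This gives (a). If
$m\ge1$, put $X'=\{z-\varepsilon_1(z)u_1:z\in X\}$. By \eqref{eq:closure}
this is a compact subset of $X$, and $K=\conv X'+[0,u_1]$. This gives (b).

Conversely, under (a) take $K_1=\conv X'$, $K_2=\conv X''$ and no issues.
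Under (b) take $K_1=\conv X'$ and the single issue $u$, whose winning
coalitions are those containing participants~1 and~2. Let all other $K_i$ be
$\{0\}$. The first system is feasible because exposed points of $K_1$ and
$K_2$ lie in $X'$ and $X''$. In the second, a tie-free outcome is either a
point of $X'$ or the unique maximizer of $p_1$ on $\conv X$, so this system
is feasible too. Theorem~\ref{thm:main} supplies an IC rule, which is
unanimous because the summands add up to $\conv X$.

For any participant $i$, choose $k\in\{1,2\}\setminus\{i\}$ and set
$p_k=-p_i$. Take $p_i$ nonconstant on $K_k$ in case (a), and in the direction
of $u$ in case (b). Then $i$ does not get a best outcome, so $i$ is not a
dictator.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
Under (b), the $[0,u]$-component is continuous on $X$ by (G2) and takes
exactly two values. So (b) fails when $X$ is connected.

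Let $X=\partial K$ for a full-dimensional strictly convex body $K$. This set
is connected because $d\ge2$. Suppose that (a) holds. Then $C=\conv X'$ is a
summand of $K$, so all its exposed faces are singletons. As $C$ is not a
point, it has nonempty interior and $\partial C\subset X'$. For $y\in X''$,
the body $C+y\subset K$ has its boundary in $\partial K$. Its interior is
then open and closed in the interior of $K$, so $C+y=K$. This determines $y$,
although $X''$ has at least two points.
\end{proof}

\subsection{Spheres}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let the reduced system be feasible, and take an IC rule that follows it. The
first part of (S1) is contained in \eqref{eq:closure}. By the second part of
\eqref{eq:closure}, $Z$ contains all vertices of a parallelotope with edges
$u_j$. A parallelogram inscribed in a sphere is a rectangle, so the $u_j$ are
orthogonal.

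If $\varepsilon_j(z)=1$, then $\|z\|=\|z-u_j\|=1$. By orthogonality,
\begin{equation}\label{eq:rim}
 u_j\cdot\sum_i\pi_i(z)=-\|u_j\|^2/2 .
\end{equation}
Taking $z=x(p)$ gives (S2) for regular $p$, and continuity gives the rest.
Letting $p\to u_j$ in (S2) shows that $h_{K^\circ}(u_j)=-\|u_j\|^2/2$. So
\eqref{eq:rim} says that each $\pi_i(z)$ maximizes $u_j$ on $K_i$. If
$N\setminus\{i\}$ wins in $v_j$, let $i$ report $-u_j$ and the others $u_j$.
The issue is adopted, and the $K_i$-component both maximizes and minimizes
$u_j$. This proves (S3).

Conversely, assume (S1)--(S3). Again $h_{K^\circ}(u_j)=-\|u_j\|^2/2$, so by
(S2) the point $x_{K_i}(p)$ maximizes $u_j$ on $K_i$ for regular $p$ with
$p\cdot u_j>0$. Suppose that issue $j$ is adopted at a regular profile. By
(S3), every participant either supports it or has $u_j$ constant on her set.
Hence $x^\circ=\sum_ix_{K_i}(p_i)$ satisfies
$2u_j\cdot x^\circ+\|u_j\|^2=0$. By (S1), the outcome has norm
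$\|x^\circ\|=1$. Continuity extends this to all tie-free profiles.

For the last assertions we may assume $n\ge2$. By \eqref{eq:merge}, an IC
rule is unanimous on the closure $Z$ of its range. If it is not a
dictatorship there, then $Z$ satisfies (a) or (b).

In case (a), the rectangle property makes $X'-X'$ and $X''-X''$ orthogonal.
Let $\Pi$ be the orthogonal projection onto the span of $X'-X'$, a nonzero
proper subspace. For $z=x'+x''$, the number $\|\Pi z\|^2$ depends only on
$x'$, while $1-\|\Pi z\|^2$ depends only on $x''$. It is therefore constant,
and $Z$ has measure zero.

In case (b), every $z\in X'$ satisfies $\|z+u\|\le1$, so
$z\cdot u\le-\|u\|^2/2$. The other points of $Z$ lie in $X'+u$ and satisfy
$z\cdot u=\|u\|^2/2$. Up to a null set, $Z$ lies in a cap smaller than a
hemisphere. The cap rule with $t\downarrow0$ shows that one half is sharp.
\end{proof}

\section{Interior outcomes}\label{app:ball}

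\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Put $\rho=\sin(k\gamma)$, an odd function on $S^2$. On a great circle,
$\gamma$ is a trigonometric polynomial of degree at most three. It is not
constant, since $\gamma$ is odd and the sum of three cubes has no linear
factor. These polynomials form a compact family. Given $\epsilon>0$, there is
thus an $\eta>0$ such that on every great circle the set $\{|\gamma'|<\eta\}$
has length below $\epsilon$. Its complement consists of at most twelve arcs,
on which we can integrate by parts. For every fixed polynomial $\phi$ it
follows that
\begin{equation}\label{eq:oscillation}
 \int_I\phi(u)e^{\mathrm ik\gamma(u)}\,ds(u)\longrightarrow0
 \qquad(k\to\infty),
\end{equation}
uniformly over all arcs $I$ of great circles.

Fix $q$. The map $p\mapsto F_k(p,q)-q$ is the gradient, at unit vectors, of
\[
 H(p)=\|p\|+\int_{S^2}|p\cdot u|\sgn(q\cdot u)\rho(u)\,du .
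\]
The distributional Hessian of $H$ is the locally integrable function
\[
 \frac1{\|p\|}\Bigl(\Pi_{p^\perp}
   +2\int_{S^2\cap p^\perp}\sgn(q\cdot u)\rho(u)\,uu^{\top}\,ds(u)\Bigr),
\]
where $\Pi_{p^\perp}$ is the orthogonal projection onto $p^\perp$. The
integral annihilates $p$, and by \eqref{eq:oscillation} it tends to zero
uniformly in $p$ and $q$. For large $k$, $H$ is therefore convex for every
$q$. It is a support function, and its gradient selects maximizers. This is
IC for participant~1, and the rule is symmetric. Continuity follows from
dominated convergence. Since $F_k(p,p)=2p+c$ for a constant vector $c$,
\eqref{eq:merge} shows that $F_k$ is a unanimous rule on the ball of radius
two about $c$.

Suppose that $F_k$ has the form \eqref{eq:mixture}, and put
\[
 \delta(u)=v_u(N)-v_u(\varnothing),\qquad
 4\theta(u)=v_u(N)+v_u(\varnothing)-v_u(\{1\})-v_u(\{2\}).
\]
Monotonicity gives $|\theta|\le\delta/4$. Compare the parts of the two
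formulas that are odd in each report, and take the inner product with $p$.
With $\nu=\theta\mu-\rho\,du$, we get
\[
 \int|p\cdot u|\sgn(q\cdot u)\,d\nu(u)=0
 \qquad\text{for almost every }(p,q).
\]
Fix $q$ with $|\nu|(q^\perp)=0$ for which this holds at almost every $p$, and
hence at every $p$. An even signed measure that integrates every function
$|p\cdot u|$ to zero is zero \citep[Section~3.5]{schneider2014}. So the even
part of $\sgn(q\cdot u)\nu$ vanishes, which means that the odd part of $\nu$
vanishes. Thus $\rho\,du$ is the odd part of $\theta\mu$, and
\[
 \int_{S^2}|\rho|\,du\le\frac14\int\delta\,d\mu .
\]

Now draw $p$ and $q$ independently and uniformly. For unit $u$ we have
$\mathbb E(p\cdot u)_+=1/4$, and the two participants' expected marginal
contributions to $v_u$ add up to $\delta(u)$. So \eqref{eq:mixture} gives
\[
 \mathbb E\bigl[(p+q)\cdot F_k(p,q)\bigr]
 =\mathbb Eh_{K_1}(p)+\mathbb Eh_{K_2}(q)+\frac14\int\delta\,d\mu
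 \ge\frac14\int\delta\,d\mu .
\]
The integral in the definition of $F_k$ is unchanged when both reports are
reversed, so the left side equals $\mathbb E\|p+q\|^2=2$. Hence
$\int|\rho|\,du\le2$. But averaging \eqref{eq:oscillation} over great circles
gives $\int\rho^2\,du\to2\pi$, and $|\rho|\ge\rho^2$. This is a contradiction
for large $k$.
\end{proof}

\end{document}
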